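\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{THM:main}}
\newtheorem*{thmB}{Theorem \ref{THM:diagram}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HVB}{\mathbf{HVB}}
\newcommand{\OM}{\mathbf{\Omega}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Tot}{\mathbf{Tot}}
\newcommand{\Ohol}{\Omega_{hol}}
\newcommand{\ul}{[u]^{\bullet\leq 0}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NU}{\check{\mathrm N}\mathcal{U}}
\newcommand{\vC}{\check{C}}
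\newcommand{\bi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\stp}{\mathfrak{s}}

\title[The Hodge Chern character as a sum of top cells]
{The Hodge Chern character as a sum of pulled back top cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof without signs or cancellations of the theorem of Glass, Miller,
Tradler, and Zeinalian that the Hodge Chern character of holomorphic connections
is a map of simplicial presheaves. A simplex carrying one form on its top cell
and zero on its boundary lies in the target for trivial reasons, and the
distributive law exhibits the Chern character as a sum of pullbacks of such
simplices. We then give a short proof of their comparison theorem for product
bundles on a \v{C}ech nerve, by showing that its diagram already commutes inside
the totalization, before any integration over the fiber.
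\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a complex manifold $U$, a $k$-simplex of $\HVB(U)$ is a chain
$\sigma=(E_0\to\dots\to E_k)$ of isomorphisms between holomorphic vector bundles
on $U$, each carrying a holomorphic connection. The isomorphisms are unrelated to
the connections. A $k$-simplex of $\OM(U)$ is a labeling of the faces of
$\Delta^k$ by holomorphic forms which vanishes on all boundaries. In
\cite{GMTZ1}, Glass, Miller, Tradler, and Zeinalian attach to $\sigma$ a labeling
$\Ch(\sigma)$ by traces of products of covariant derivatives. Their main theorem
\cite[theorem 2.4]{GMTZ1} says that this is a map of simplicial presheaves, and
its content is that $\Ch(\sigma)$ belongs to $\OM(U)_k$.

We prove this by writing $\Ch(\sigma)$ as a sum of obvious elements of the abelian
group $\OM(U)_k$. An $\ell$-form $\omega$ gives an $\ell$-simplex $[\omega]$ with
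$\omega$ on the top cell and zero elsewhere. A subset
$J=\{j_1<\dots<j_\ell\}$ of $\{1,\dots,k\}$ gives the surjection
$s_J:[k]\to[\ell]$ that jumps at the elements of $J$. Finally, after moving all
connections to $E_0$, let $a_j$ be the difference between the $j$th connection
and the previous one, and put $a_J=a_{j_\ell}\cdots a_{j_1}$.

\begin{thmA}
$\Ch:\HVB\to\OM$ is a map of simplicial presheaves, and
\[
\Ch(\sigma)=\sum_{J\subseteq\{1,\dots,k\}} s_J^*\,[\tr(a_J)].
\]
\end{thmA}

The proof, in section \ref{SEC:map}, consists of multiplying out a product of
sums.

In section \ref{SEC:tot} we evaluate on the \v{C}ech nerve $\NU$ of a cover. In
section \ref{SEC:product} we reprove the other theorem of that paper,
\cite[theorem 4.17]{GMTZ1}. It compares two ways of producing \v{C}ech cochains
from transition functions: one through the totalization of $\Ch$, the other
through a trace formula $\gamma$ followed by an integration over the fiber
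$\iota$.

\begin{thmB}
The maps $\beta$, $\gamma$, $\iota$ are simplicial, and
$\iota\circ\gamma=\ev\circ\Tot(\Ch)\circ\beta$.
\end{thmB}

Here $\beta$ turns transition functions into product bundles, and $\ev$ maps the
totalization to the \v{C}ech complex. We observe that $\iota$ factors through
$\ev$, so that the two sides can be compared one simplex at a time. This makes it
unnecessary to classify the simplices of the totalization, or to develop a
separate Stokes formula for \v{C}ech cochains, as is done in
\cite[propositions 3.4, 3.15, 4.13 and lemma 4.11]{GMTZ1}. For $\iota$ to respect
degeneracies, its domain has to be read as normalized cochains; see remark
\ref{REM:normalized}. The further results of \cite{GMTZ1}, on the homotopical
properties of $\ev$ and on group actions, are neither used nor revisited.

The earlier arguments for theorem \ref{THM:main} all compute a coboundary. The one
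in \cite{GMTZ1} expands the alternating sum over the faces and cancels its terms
with the Leibniz rule and the cyclicity of the trace. The extension to complexes
of bundles in \cite[theorem 3.13]{GMTZ2} follows O'Brian, Toledo, and Tong
\cite{OTT}: the powers of the Atiyah cocycle are closed for a twisted
differential, and a suitable trace is shown to be a chain map. The de Rham version
in \cite{GTZ} rests on Chern--Weil forms on $U\times|\Delta^k|$ and Stokes'
theorem. It first yields a symmetrized formula, which then has to be modified.

Our ingredients are known. Differences of connections represent the Atiyah class
\cite{A} (see \cite[lemma 2.1.6]{H}), and moving the connections of a chain to
$E_0$ is done in \cite[section 3]{GTZ}. The decomposition of a simplicial abelian
group into summands indexed by surjections is due to Dold \cite{D} and Kan
\cite{K}. It suggests the shape of our formula, although the proof does not invoke
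it. The map $\ev$ comes, as in \cite{GMTZ1}, from the shuffle map of Eilenberg and
Mac Lane \cite{EM}, whose boundary formula we prove in appendix \ref{APP:prism}.
What we add is the above expansion of $\Ch$ and the factorization of $\iota$.
References to \cite{GMTZ1} follow the numbering of its arXiv version.

\section{The map $\Ch$ as a sum over surjections}\label{SEC:map}

We first recall the objects of \cite[section 2]{GMTZ1}. As in that paper,
pullback of bundles is taken to be strictly functorial.

For a simplicial set $X$, let $N(X)$ be its normalized chain complex, with
boundary $d$ and with the $\ell$-simplices in degree $-\ell$. For a non-positively
graded complex $C$, let $DK(C)_k$ be the abelian group of chain maps
$x:N(\Delta^k)\to C$. An $\ell$-simplex of $\Delta^k$ is a non-decreasing map
$\lambda=(i_0,\dots,i_\ell):[\ell]\to[k]$, and we call $x(\lambda)$ its
\emph{label}. Non-decreasing maps $\rho$ act by
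$(\rho^*x)(\lambda)=x(\rho\lambda)$.

\begin{definition}
Let $U$ be a complex manifold. Then $\HVB(U)$ is the nerve of the groupoid of
holomorphic vector bundles on $U$ with a holomorphic connection, in which all
holomorphic bundle isomorphisms are allowed as morphisms. Moreover,
\[
\OM(U)=DK\big(\Ohol^\bullet(U)\ul\big),
\]
where the holomorphic forms have the zero differential, $u$ has degree $-2$, and
the superscript denotes the quotient by the positive degrees. Both are presheaves
under pullback.
\end{definition}

\begin{definition}\label{DEF:Ch}
Let $\sigma=(E_0\to\dots\to E_k)\in\HVB(U)_k$ have connections
$\nabla_0,\dots,\nabla_k$. For $p\leq q$ let $f_{q,p}:E_p\to E_q$ be the composite
arrow, and let $\nabla(f_{q,p})=\nabla_q f_{q,p}-f_{q,p}\nabla_p$ be its covariant
derivative. The Chern character labels $\lambda=(i_0\leq\dots\leq i_\ell)$ by
\begin{equation}\label{EQU:label}
\Ch(\sigma)(\lambda)=\tr\Big(f_{i_\ell,i_0}^{-1}\,\nabla(f_{i_\ell,i_{\ell-1}})
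\cdots\nabla(f_{i_1,i_0})\Big)\,u^\ell .
\end{equation}
For $\ell=0$ this is the rank of $E_{i_0}$.
\end{definition}

Next, we name the three pieces of our formula.

\begin{definition}\label{DEF:pieces}
Let $\sigma$ be as above, and let
$J=\{j_1<\dots<j_\ell\}\subseteq\{1,\dots,k\}$.
\begin{enumerate}
\item For $\omega\in\Ohol^\ell(U)$, let $[\omega]$ label the top cell
$(0,1,\dots,\ell)$ of $\Delta^\ell$ by $\omega u^\ell$, and everything else by
$0$. Boundaries in $N(\Delta^\ell)$ involve only proper faces, so
$[\omega]\in\OM(U)_\ell$.
\item Let $s_J:[k]\to[\ell]$ be the non-decreasing map
$s_J(i)=\#\{j\in J: j\leq i\}$.
\item The operators $D_j=f_{j,0}^{-1}\nabla_j f_{j,0}$ are connections on $E_0$,
so $a_j=D_j-D_{j-1}$ is a holomorphic $1$-form with values in
$\mathrm{End}(E_0)$. Put $a_J=a_{j_\ell}\cdots a_{j_1}$, with
$a_\varnothing=\mathrm{id}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{THM:main}
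The labels \eqref{EQU:label} define a map of simplicial presheaves
$\Ch:\HVB\to\OM$. For $\sigma\in\HVB(U)_k$,
\begin{equation}\label{EQU:main}
\Ch(\sigma)=\sum_{J\subseteq\{1,\dots,k\}} s_J^*\,[\tr(a_J)].
\end{equation}
\end{theorem}

\begin{proof}
By definition,
$f_{q,0}^{-1}\,\nabla(f_{q,p})\,f_{p,0}=D_q-D_p=a_{p+1}+\dots+a_q$. Conjugate by
$f_{i_0,0}$ under the trace in \eqref{EQU:label} and multiply out:
\[
\Ch(\sigma)(\lambda)
=\tr\big((D_{i_\ell}-D_{i_{\ell-1}})\cdots(D_{i_1}-D_{i_0})\big)\,u^\ell
=\sum_{i_0<j_1\leq i_1<\dots<j_\ell\leq i_\ell}
\tr(a_{j_\ell}\cdots a_{j_1})\,u^\ell .
\]
The inequalities say precisely that $s_J\lambda$ is the top cell of
$\Delta^{|J|}$, where $J=\{j_1,\dots,j_\ell\}$. This proves \eqref{EQU:main}, and
hence $\Ch(\sigma)$ lies in the group $\OM(U)_k$. Since \eqref{EQU:label} depends
only on the simplex $\lambda^*\sigma$ and commutes with pullback along holomorphic
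maps, $\Ch$ is simplicial and natural in $U$.
\end{proof}

\begin{example}
For $k=2$, the four summands of \eqref{EQU:main} are the rows of the following
table, and the labels of $\Ch(\sigma)$ are its column sums.
\[
\begin{array}{c|c||c|c|c|c|c}
J & s_J & \text{each vertex} & (0,1) & (1,2) & (0,2) & (0,1,2)\\ \hline
\varnothing & (0,0,0) & \tr(\mathrm{id}) & 0 & 0 & 0 & 0\\
\{1\} & (0,1,1) & 0 & \tr(a_1)u & 0 & \tr(a_1)u & 0\\
\{2\} & (0,0,1) & 0 & 0 & \tr(a_2)u & \tr(a_2)u & 0\\
\{1,2\} & (0,1,2) & 0 & 0 & 0 & 0 & \tr(a_2a_1)u^2
\end{array}
\]
\end{example}

\section{Passing to the totalization}\label{SEC:tot}

Let $\U=\{U_i\}_{i\in I}$ be an open cover of a complex manifold $M$. We view
$\bi=(i_0,\dots,i_q)\in I^{q+1}$ as a map $[q]\to I$ and put
$U_\bi=U_{i_0}\cap\dots\cap U_{i_q}$. The \v{C}ech nerve is the simplicial
manifold $\NU_q=\coprod_{\bi}U_\bi$. For a simplicial presheaf $F$, an $n$-simplex
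of $\Tot(F(\NU))$ is a family of simplicial maps
\begin{equation}\label{EQU:tot}
x_q:\Delta^n\times\Delta^q\to F(\NU_q)
\qquad\text{with}\qquad
x_{q'}\circ(1\times\rho)=F(\NU(\rho))\circ x_q
\end{equation}
for all non-decreasing $\rho:[q]\to[q']$. Composing each $x_q$ with $\Ch$ gives
the following.

\begin{corollary}[{\cite[corollary 3.3]{GMTZ1}}]
There is an induced simplicial map
$\Tot(\Ch):\Tot(\HVB(\NU))\to\Tot(\OM(\NU))$.
\end{corollary}

Let $\vC(\U)=\bigoplus_{q,r}\prod_{\bi\in I^{q+1}}\Ohol^r(U_\bi)$, graded by
$q+r$, with the \v{C}ech differential $\delta$. A general simplex of the
totalization has infinitely many \v{C}ech components, so we allow power series in
$u$ in $\vC(\U)\ul$. This has no effect on theorem \ref{THM:diagram}, where both
sides are polynomials.

A \emph{staircase} is a $(p+q)$-simplex $\tau$ of $\Delta^p\times\Delta^q$ that
runs from $(0,0)$ to $(p,q)$, raising one coordinate by $1$ in each step. Let
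$\stp_m$ be its second coordinate during the step in which the first goes from
$m-1$ to $m$. We put
\[
|\tau|=\stp_1+\dots+\stp_p,\qquad
P_{p,q}=\sum_{\text{staircases }\tau}(-1)^{|\tau|}\,\tau .
\]
Thus $P_{p,q}$ is the usual triangulation of the prism.

\begin{definition}\label{DEF:ev}
A simplicial map $X\to DK(C)$ is the same as a chain map $N(X)\to C$, which sends
a simplex to the top label of its image. For $x\in\Tot(\OM(\NU))_n$ we regard each
$x_q$ in this way. For $\lambda:[p]\to[n]$ and $\bi\in I^{q+1}$, set
\begin{equation}\label{EQU:ev}
\ev(x)(\lambda)_\bi=(-1)^{\frac{p(p-1)}2}\;
x_q\big((\lambda\times 1)P_{p,q}\big)\big|_{U_\bi}.
\end{equation}
\end{definition}

This is the comparison map of \cite{GMTZ1}, in the explicit form given there in
the proof of proposition 3.16.

\begin{lemma}\label{LEM:ev}
Formula \eqref{EQU:ev} defines a simplicial map
$\ev:\Tot(\OM(\NU))\to DK(\vC(\U)\ul)$.
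\end{lemma}

\begin{proof}
Let $y(\lambda)$ be the cochain \eqref{EQU:ev} without its sign. If $\lambda$ is
degenerate, then so is $(\lambda\times1)\tau$ for every staircase $\tau$, and
$y(\lambda)=0$. The map $x_q$ vanishes on boundaries. Applying
$x_q\circ(\lambda\times1)$ to the prism formula \eqref{EQU:prism} and using
\eqref{EQU:tot} therefore gives $y(d\lambda)+(-1)^p\delta y(\lambda)=0$. With the
sign restored, this says that $\ev(x)$ is a chain map. A map
$\theta:[n']\to[n]$ acts on $x$ by precomposition with $\theta\times1$, so
$\ev(\theta^*x)(\lambda)=\ev(x)(\theta\lambda)$.
\end{proof}

\section{The comparison for product bundles}\label{SEC:product}

Let $\U^{[n]}$ be the cover consisting of $n+1$ copies of $\U$. Its indices are
written $i^{(j)}$, with $i\in I$ and $j\in[n]$, and $\theta:[n]\to[n']$ acts by
$\theta(i^{(j)})=i^{(\theta(j))}$. Fix $G=GL(r,\C)$. The following two simplicial
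sets have their operators given by this reindexing.

\begin{definition}
Let $\mathcal B_n$ be the set of maps of simplicial manifolds $\NU^{[n]}\to BG$.
Such a map is a family $h$ of holomorphic maps $h_{v,w}:U_{v,w}\to G$, indexed by
pairs of indices of $\U^{[n]}$, with $h_{v,w}h_{w,z}=h_{v,z}$.

Let $\mathcal Z_n$ be the set of closed cochains of even degree in
$\vC(\U^{[n]})$ that are \emph{normalized}, i.e., that vanish whenever two
adjacent indices are equal.
\end{definition}

For $h\in\mathcal B_n$ and a tuple $\bv=(v_0,\dots,v_\ell)$, let
$h(\bv)\in\HVB(U_\bv)_\ell$ consist of $\ell+1$ copies of the product bundle with
fiber $\C^r$ and connection $\partial$, joined by the arrows
$h_{v_1,v_0},\dots,h_{v_\ell,v_{\ell-1}}$. The cocycle identity gives
\begin{equation}\label{EQU:h}
\alpha^*h(\bv)=h(\bv\alpha)|_{U_\bv}
\qquad\text{for every non-decreasing }\alpha:[\ell']\to[\ell].
\end{equation}

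All bookkeeping is done by one operation. A simplex
$\tau=((j_0,t_0),\dots,(j_\ell,t_\ell))$ of $\Delta^n\times\Delta^q$ and a tuple
$\bi\in I^{q+1}$ determine a tuple of indices of $\U^{[n]}$,
\[
\tau\cdot\bi=\big(i_{t_0}^{(j_0)},\dots,i_{t_\ell}^{(j_\ell)}\big),
\qquad\text{with }U_\bi\subseteq U_{\tau\cdot\bi}.
\]
It is visibly natural in $[\ell]$, $[q]$, and $[n]$:
\begin{equation}\label{EQU:natural}
(\tau\alpha)\cdot\bi=(\tau\cdot\bi)\alpha,\qquad
((1\times\rho)\tau)\cdot\bi=\tau\cdot(\bi\rho),\qquad
((\theta\times1)\tau)\cdot\bi=\theta(\tau\cdot\bi).
\end{equation}
Below, restrictions to $U_\bi$ are understood.

\begin{definition}\label{DEF:maps}
For $h\in\mathcal B_n$, for $c\in\mathcal Z_n$ of degree $2m$, and for
$\lambda:[p]\to[n]$, set
\begin{align*}
\beta(h)_q(\tau)|_{U_\bi}&=h(\tau\cdot\bi),\\
\gamma(h)_\bv&=\tr\big(h_{v_\ell,v_0}^{-1}\,\partial h_{v_\ell,v_{\ell-1}}
\cdots\partial h_{v_1,v_0}\big),\\
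\iota(c)(\lambda)_\bi&=(-1)^{\frac{p(p-1)}2}\,u^m
\sum_{\text{staircases }\tau}(-1)^{|\tau|}\,c_{((\lambda\times1)\tau)\cdot\bi},
\end{align*}
and extend $\iota$ additively.
\end{definition}

These are the maps of \cite[definitions 4.5, 4.14, 4.15]{GMTZ1}. The sum in
$\iota$ is their integration over the fiber, whose step positions are the numbers
$\stp_1,\dots,\stp_p$ of a staircase. The map $\beta$ is specified there by its
bundles, by the transition functions $h_{i^{(j)},i'^{(j)}}$, and by the bundle
maps $h_{i^{(j)},i^{(j-1)}}$. These are our values on the vertices and on the unit
edges in the two directions, which determine a map from $\Delta^n\times\Delta^q$
to a nerve.

\begin{theorem}\label{THM:diagram}
The solid arrows form a commutative diagram of simplicial sets.
\[
\begin{tikzcd}[column sep=large]
\mathcal B \arrow[r,"\beta"] \arrow[d,"\gamma"'] &
\Tot(\HVB(\NU)) \arrow[dd,"\Tot(\Ch)"]\\
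\mathcal Z \arrow[d,"\iota"'] \arrow[dr,dashed,"\kappa"] & \\
DK(\vC(\U)\ul) & \Tot(\OM(\NU)) \arrow[l,"\ev"]
\end{tikzcd}
\]
Moreover, there is a simplicial map $\kappa$ with $\iota=\ev\circ\kappa$ and
$\kappa\circ\gamma=\Tot(\Ch)\circ\beta$.
\end{theorem}

\begin{proof}
In view of \eqref{EQU:h}, the three identities \eqref{EQU:natural} say, in order,
that each $\beta(h)_q$ is simplicial, that these maps satisfy \eqref{EQU:tot}, and
that $\beta$ is simplicial.

By \eqref{EQU:label}, the Chern character $\Ch(h(\bv))$ labels an $\ell$-simplex
$\alpha$ by $u^\ell\gamma(h)_{\bv\alpha}$. By theorem \ref{THM:main}, these labels
vanish on boundaries and on degenerate simplices, so $\gamma(h)$ is closed and
normalized. Its component of \v{C}ech degree $\ell$ has total degree $2\ell$, and
vanishes for $\ell>\dim M$. Hence $\gamma(h)\in\mathcal Z_n$. Since $\gamma$
commutes with reindexing, it is simplicial.

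For $c\in\mathcal Z_n$ of degree $2m$, define
\[
\kappa(c)_q(\tau)|_{U_\bi}=u^m\,c_{\tau\cdot\bi},
\]
and extend additively. On an $\ell$-simplex $\tau$ this has degree $-\ell$. By the
first identity in \eqref{EQU:natural}, it vanishes on boundaries because $c$ is
closed, and on degenerate simplices because $c$ is normalized. Thus $\kappa(c)_q$
is a map $\Delta^n\times\Delta^q\to\OM(\NU_q)$. As for $\beta$, the other two
identities show that $\kappa$ is a simplicial map to $\Tot(\OM(\NU))$.

Substituting $x=\kappa(c)$ into \eqref{EQU:ev} gives the formula for $\iota(c)$.
So $\iota=\ev\circ\kappa$, and $\iota$ is simplicial by lemma \ref{LEM:ev}.
Finally, $\kappa(\gamma(h))$ and $\Tot(\Ch)(\beta(h))$ both send an $\ell$-simplex
$\tau$ to $u^\ell\gamma(h)_{\tau\cdot\bi}$ on $U_\bi$, so they are equal.
\end{proof}

\begin{remark}\label{REM:normalized}
In \cite{GMTZ1}, the middle term $\mathcal Z$ is defined without the normalization
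condition. The image of $\gamma$ is normalized, so this changes neither of the two
composites, nor the assertion that they agree. The condition is needed for $\iota$
itself to be simplicial. For example, let $\U=\{M\}$, and let $c$ be the constant
function $1$ in \v{C}ech degree $2$, which is closed and even. The formula for
$\iota$ gives the degenerate $2$-simplex on $c$ the top label $-u$ in \v{C}ech
degree $0$, whereas a degenerate simplex of $DK(\vC(\U)\ul)$ has top label $0$.
\end{remark}

\appendix

\section{The boundary of a prism}\label{APP:prism}

The following classical formula \cite{EM} is used only in lemma \ref{LEM:ev}. Let
$\delta_a$ be the injection that skips $a$, and put $P_{-1,q}=P_{p,-1}=0$.

\begin{lemma}
In $N(\Delta^p\times\Delta^q)$,
\begin{equation}\label{EQU:prism}
dP_{p,q}=\sum_{a=0}^p(-1)^a(\delta_a\times1)P_{p-1,q}
+\sum_{b=0}^q(-1)^{p+b}(1\times\delta_b)P_{p,q-1}.
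\end{equation}
\end{lemma}

\begin{proof}
Assume $p+q>0$, the other case being trivial. The face obtained by deleting the
vertex $(a,b)$ of a staircase $\tau$ enters $dP_{p,q}$ with the sign
$(-1)^{|\tau|+a+b}$. If $\tau$ turns at $(a,b)$, then the staircase that passes
the same unit square on the other side contributes the same face with the opposite
sign.

Otherwise, $(a,b)$ is either the only vertex of $\tau$ with first coordinate $a$,
or the only one with second coordinate $b$. In the first case the face is
$(\delta_a\times1)\tau'$ for a staircase $\tau'$ with $|\tau'|=|\tau|-b$. In the
second it is $(1\times\delta_b)\tau'$ with $|\tau'|=|\tau|-(p-a)$. The signs are
those of \eqref{EQU:prism}. Each term on the right occurs exactly once, because
the missing vertex can be reinserted in exactly one way.
\end{proof}

\begin{thebibliography}{GMTZ2}

\bibitem[A]{A} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles},
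Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem[D]{D} A. Dold, \emph{Homology of symmetric products and other functors of
complexes}, Ann. of Math. 68 (1958), 54--80.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, I},
Ann. of Math. 58 (1953), 55--106.

\bibitem[GMTZ1]{GMTZ1} C. Glass, M. Miller, T. Tradler, and M. Zeinalian,
\emph{The Hodge Chern character of holomorphic connections as a map of simplicial
presheaves}, Algebr. Geom. Topol. 22 (2022), 1057--1112; arXiv:1905.07674.

\bibitem[GMTZ2]{GMTZ2} C. Glass, M. Miller, T. Tradler, and M. Zeinalian,
\emph{Chern character for infinity vector bundles}, Algebr. Geom. Topol. 24
(2024), 4939--4990; arXiv:2211.02549.

\bibitem[GTZ]{GTZ} C. Glass, T. Tradler, and M. Zeinalian, \emph{\v{C}ech--de Rham
Chern character on the stack of holomorphic vector bundles}, arXiv:2504.07407.

\bibitem[H]{H} T. Hosgood, \emph{Simplicial Chern--Weil theory for coherent
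analytic sheaves, part II}, arXiv:2003.10591.

\bibitem[K]{K} D. M. Kan, \emph{Functors involving c.s.s. complexes},
Trans. Amer. Math. Soc. 87 (1958), 330--346.

\bibitem[OTT]{OTT} N. R. O'Brian, D. Toledo, and Y. L. L. Tong, \emph{The trace
map and characteristic classes for coherent sheaves}, Amer. J. Math. 103 (1981),
225--252.

\end{thebibliography}

\end{document}
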